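# Hypergraph collapse as a queue: a short proof of Goldschmidt's theorem on critical random hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldschmidt determined how many patches must be added to a critical Poisson random hypergraph before a giant set of vertices becomes identifiable, and how large that set is. We give a short, self-contained proof. We run the identification process as a single-server queue whose arrival times are independent exponential variables. The sizes at which identification gets stuck are then exactly the times at which an explicit walk with independent increments reaches a new minimum. The theorem follows from the law of large numbers, Kolmogorov's inequality and Donsker's theorem.

## 1. Introduction

### The theorem

Let $\beta(t)=\sum_{j\ge2}\beta_jt^j$, with $\beta_j\ge0$ and $\beta'(1)<\infty$. In the *Poisson random hypergraph* on $N$ vertices, each set of $j\ge2$ vertices independently carries a Poisson number of hyperedges, with mean $N\beta_j/\binom Nj$. Some vertices are given *patches*. The *identifiable* vertices form the smallest set $U$ that contains the patched vertices and is such that no hyperedge has exactly one vertex outside $U$.

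Add patches one at a time, each on a uniformly chosen vertex that is not yet identifiable. Let $T_a$ be the number of identifiable vertices after $a$ patches. Thus $T_0=0$, and we set $T_a=N$ once no vertex is left. The variable $T_1$ is the size of the *domain* of a random vertex. Call the values $T_a<N$ *stops*. For $0\le x<N$, the number of patches needed to identify more than $x$ vertices is
$$A(x)=\min\{a:T_a>x\}=\#\{\text{stops in }[0,x]\}.$$

Throughout, fix $k\ge3$ and assume that $\beta_j=1/(j(j-1))$ for $2\le j<k$. Put
$$\mu=k(k-1)\beta_k-1,\qquad L=N^{(2k-4)/(2k-3)},\qquad W(t)=B(t)+\frac{\mu}{k-1}t^{k-1},$$
where $B$ is standard Brownian motion. Also put
$$f(t)=\beta'(t)+\log(1-t),\qquad t^*=\inf\{t\ge0:f(t)<0\}.$$
Since $\beta'(1)<\infty$, we have $t^*<1$. The definitions give
$$f(t)=\frac{\mu}{k-1}t^{k-1}+O(t^k)\quad(t\to0),\qquad\quad N(L/N)^{k-1}=\sqrt L.\tag{1}$$
When $\mu>0$, let $t_0\in(0,t^*]$ be the first positive zero of $f$.

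**Theorem 1** (Goldschmidt [6, Theorem 2.1]).

(i) *Let $\mu<0$.*

- (a) *If $\omega(N)=o(N)$, then $T_{\omega(N)}/N\xrightarrow{p}0$.*
- (b) *For every $\varepsilon>0$ there is $C$ such that $\mathbb P(T_1<CL)\ge1-\varepsilon$ for all large $N$.*

(ii) *Let $\mu>0$ and $0<\delta<t_0$, and put $X_N=T_{A(\delta N)}$.*

- (a) *$A(\delta N)/\sqrt L\xrightarrow{d}-\inf_{t\ge0}W(t)$.*
- (b) *If $f$ has no zero in $(0,t^*)$, then $X_N/N\xrightarrow{p}t^*$.*

The condition in (ii)(b) is not repeated in the statement of [6, Theorem 2.1], but it is assumed in the proof, just before Theorem 5.3 there. In Section 5 we show that it is necessary, and we find the limit of $X_N/N$ when it fails.

### Earlier work

Darling and Norris [5] introduced the model and found the proportion of identifiable vertices when there are linearly many patches. Darling, Levin and Norris [4] treated a single patch.

The only earlier proof of Theorem 1 that I know is Goldschmidt's. It studies the breadth-first walk, whose increments depend on its position and on its past minimum. It has four parts:

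1. A diffusion limit, proved by Aldous's method [1] using martingale decompositions, an a priori bound from a stopping argument, and the martingale central limit theorem.
2. A proof that the walk survives from time of order $L$ to time $\delta N$, using an exponential supermartingale between successive crossings of a curve.
3. A fluid limit for a three-dimensional Markov chain, using a general theorem of [5].
4. For (i)(a), a coupling that reduces the claim to the main theorem of [5].

### What is new

The new step is Lemma 2. It is an identity, exact for every $N$, that describes all the stops through one walk with **independent increments**. With it:

- part 1 becomes Donsker's theorem;
- part 2 becomes Kolmogorov's inequality on dyadic blocks;
- parts 3 and 4 become the law of large numbers.

Sections 2–4 contain the whole proof and use no result about random graphs or hypergraphs. Section 5 gives two complements that are not needed for Theorem 1.

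The ingredients of Lemma 2 have a history. Exponential thresholds come from the work of Sellke [13] and Scalia-Tomba [12] on epidemics. Janson, Łuczak, Turova and Vallier [7] used that approach for bootstrap percolation. For graphs, exact encodings of component sizes by exponential clocks are due to Limic [8] and to Martin and Ráth [10], and Broutin, Duquesne and Wang [2] use a related queue. Corujo, Lemaire and Limic [3] used Limic's encoding to shorten proofs about the giant component.

Lemma 2 extends this encoding to hypergraph identifiability. The point is that larger hyperedges change only the service times, which remain deterministic, while the idle time counts the patches. We also use Lindley's recursion [9], Rényi's description of exponential order statistics [11], and the device of spreading discoveries over a time interval, as in [1, 6].

### Tools and conventions

Besides the strong law of large numbers, we use two textbook facts about partial sums $M_m$ of independent centred random variables.

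- *Kolmogorov's inequality:* $\mathbb P(\max_{i\le m}|M_i|\ge y)\le\operatorname{Var}(M_m)/y^2$.
- *Donsker's theorem:* if the summands are identically distributed with variance 1, then $(M_{\lfloor Lt\rfloor}/\sqrt L)_{t\ge0}$ converges in distribution to $B$ as $L\to\infty$.

Convergence of processes refers to uniform convergence on compact intervals. Non-integer indices are rounded down. "With high probability" means with probability tending to 1 as $N\to\infty$.

## 2. The queue

Take a set $U$ of $m<N$ vertices and a vertex $w\notin U$. The expected number of hyperedges $e$ with $e\setminus U=\{w\}$ is
$$b_m=\sum_{j=2}^{m+1}\binom m{j-1}\frac{N\beta_j}{\binom Nj}=\sum_{j=2}^{m+1}j\beta_j\prod_{l=0}^{j-2}\frac{m-l}{N-1-l}.\tag{2}$$
Note that $0=b_0<b_1<\dots<b_{N-1}$. Let $\xi_0,\xi_1,\dots$ be independent $\mathrm{Exp}(1)$ variables, independent of the hypergraph and of the choices of patches.

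All vertices start *outside*. They *arrive* one at a time, and a single server serves them in order of arrival. Write $v_i$ for the $i$th vertex to arrive and $\tau_i$ for its arrival time, with $\tau_0=0$. Time is divided into phases of two kinds.

* **Idle phase.** Suppose that $a$ patches have been used, and that $m<N$ vertices have arrived and all have been served. Wait for time $\xi_a/(N-m)$. Then put a patch on a uniformly chosen outside vertex, which arrives.

* **Service of $v_i$.** This lasts for time $b_i-b_{i-1}$. For each vertex $w$ that is outside when the service starts, inspect all sets $e$ with
$$\{v_i,w\}\subseteq e\subseteq\{v_1,\dots,v_i,w\}.$$
Mark each hyperedge found with an independent uniform time in the service interval. If $w$ has any marks, it arrives at the earliest one.

The procedure ends when $v_N$ reaches the server. For $0\le m<N$, define
$$S_m=N(b_m-\tau_{m+1}),\qquad H_m=-\min_{0\le i\le m}S_i.$$

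**Lemma 2.** *There are independent $\mathrm{Exp}(1)$ variables $E_0,\dots,E_{N-1}$ such that, for $0\le m<N$,*
$$\tau_{m+1}=\sum_{j=0}^m\frac{E_j}{N-j}.\tag{3}$$
*In particular, $S$ has independent increments. Moreover,*
$$H_m=\sum_{a:\,T_a\le m}\frac{\xi_a}{1-T_a/N}.\tag{4}$$

*Proof of (3).* A set inspected in the service of $v_i$ has two vertices not in $\{v_1,\dots,v_{i-1}\}$. A set inspected earlier has at most one. Also, within a service, different vertices $w$ give different sets. So no set is inspected twice.

Given the past, the numbers of marks that the outside vertices receive in the service of $v_i$ are therefore independent Poisson variables with mean $b_i-b_{i-1}$. This mean is the length of the service. Hence the marks of the outside vertices form independent Poisson processes of rate 1 on the service interval.

Thus during a service, the outside vertices arrive as if each had an independent $\mathrm{Exp}(1)$ clock. The same holds in an idle phase, because the first of $N-m$ such clocks rings after an exponential time of rate $N-m$ and belongs to an independent uniform vertex.

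By lack of memory, drawing new clocks at the start of each phase gives the same law as letting the old clocks run. So $\tau_1<\dots<\tau_N$ are distributed as the order statistics of $N$ independent $\mathrm{Exp}(1)$ variables. Again by lack of memory, the gaps $\tau_{j+1}-\tau_j$ are independent exponentials with rates $N-j$.

*Proof of (4).* Every vertex that arrives is identifiable from the patches used so far. Conversely, when an idle phase starts, no hyperedge has exactly one outside vertex $w$. Such a hyperedge would have been found in the service of the last of its other vertices, and $w$ would have arrived. So the idle phase that follows $a$ patches starts when exactly $T_a$ vertices have been served, and it lasts for time $\xi_a/(N-T_a)$.

Let $\sigma_m$ be the total idle time before $v_{m+1}$ reaches the server. We have just shown that $N\sigma_m$ is the right side of (4).

For $m\ge1$, the vertex $v_{m+1}$ reaches the server as soon as it has arrived and the service of $v_m$ has ended. That is,
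$$b_m+\sigma_m=\max(\tau_{m+1},\ b_m+\sigma_{m-1}).$$
Since $\sigma_0=\tau_1$, induction gives $\sigma_m=\max_{i\le m}(\tau_{i+1}-b_i)=H_m/N$. ∎

Put $\Gamma_a=\xi_0+\dots+\xi_{a-1}$. Identity (4) has two immediate consequences:
$$m\ge1\text{ is a stop}\iff S_m<\min_{i<m}S_i,\tag{5}$$
$$(1-m/N)\,H_m\le\Gamma_{A(m)}\le H_m.\tag{6}$$
Since $S_0<0$, the walk is negative at every stop.

The hypergraph plays no further part in the proof. The sequences $(E_j)$ and $(\xi_a)$ depend on each other, but we never need their joint law.

## 3. Estimates for the walk

By (3), the centred walk is
$$M_m=S_m-\mathbb ES_m=\sum_{j=0}^m\frac{1-E_j}{1-j/N}.$$

**Lemma 3.** *Fix $\rho<1$. Uniformly for $0\le m\le\rho N$ and $y>0$,*
$$S_m=Nf(m/N)+M_m+O(1),\tag{7}$$
$$\mathbb P\Big(\max_{i\le m}|M_i|\ge y\Big)\le\frac{m+1}{(1-\rho)^2y^2},\tag{8}$$
*where the $O(1)$ term is deterministic. Consequently,*
$$\max_{m\le\rho N}|S_m/N-f(m/N)|\xrightarrow{p}0.\tag{9}$$

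*Proof.* Inequality (8) is Kolmogorov's, and (9) follows from (7) and (8). By (3), $\mathbb E\tau_{m+1}=-\log(1-m/N)+O(1/N)$. So it remains to show that $b_m=\beta'(m/N)+O(1/N)$.

Put $n=N-1$ and $u=m/n$. Let $p_l=(m-l)/(n-l)$ for $l<m$, and $p_l=0$ for $l\ge m$. Then $0\le u-p_l\le l/n$. Indeed, the difference equals $\frac ln\cdot\frac{n-m}{n-l}$ in the first case and $m/n$ in the second. Replacing the factors one at a time gives
$$0\le u^{j-1}-p_0\cdots p_{j-2}\le u^{j-2}\,\frac{(j-1)(j-2)}{2n}.$$
Multiply by $j\beta_j$ and sum over $j$. By (2),
$$0\le\beta'(u)-b_m\le\frac{u\beta'''(u)}{2n}.$$
This suffices, since $u=m/N+O(1/N)$ stays bounded away from 1 for large $N$. ∎

**Lemma 4.** *For any value of $\mu$, we have $(S_{Lt}/\sqrt L)_{t\ge0}\xrightarrow{d}W$. For fixed $R>0$,*
$$\max_{m\le RL}|A(m)-H_m|=o_p(\sqrt L),\qquad\text{and hence}\qquad\frac{A(RL)}{\sqrt L}\xrightarrow{d}-\min_{t\le R}W(t).$$

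*Proof.* For $m\le RL$, the differences $M_m-\sum_{j\le m}(1-E_j)$ are partial sums of independent centred variables with total variance $O(L^3/N^2)=o(L)$. By Kolmogorov's inequality they are uniformly $o_p(\sqrt L)$. So $M_{Lt}/\sqrt L$ converges to $B$ by Donsker's theorem. By (1), $Nf(Lt/N)/\sqrt L\to\mu t^{k-1}/(k-1)$ uniformly on $[0,R]$. The first claim now follows from (7). In particular,
$$H_{RL}/\sqrt L\xrightarrow{d}-\min_{t\le R}W(t).$$

Let $\varepsilon>0$. By the strong law, $K_\varepsilon=\sup_a(|a-\Gamma_a|-\varepsilon\Gamma_a)$ is almost surely finite, and its law does not depend on $N$. By (6), for all $m\le RL$,
$$|A(m)-H_m|\le|A(m)-\Gamma_{A(m)}|+|\Gamma_{A(m)}-H_m|\le K_\varepsilon+(\varepsilon+RL/N)H_{RL}.$$
Divide by $\sqrt L$, let $N\to\infty$, and then let $\varepsilon\to0$. ∎

## 4. Proof of Theorem 1

**Part (i)(a).** By (1), $f(\delta)<0$ for every sufficiently small $\delta>0$. Fix such a $\delta$. If $T_{\omega(N)}>\delta N$, then $A(\delta N)\le\omega(N)$, so (6) gives
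$$\Gamma_{\omega(N)}/N\ge-(1-\delta)S_{\delta N}/N.$$
The left side tends to 0 in probability, because its mean is $\omega(N)/N$. The right side tends in probability to $(1-\delta)|f(\delta)|>0$, by (9). Hence $\mathbb P(T_{\omega(N)}>\delta N)\to0$.

**Part (i)(b).** By (5) and Lemma 4,
$$\mathbb P(T_1>RL)\le\mathbb P(S_{RL}\ge S_0)\longrightarrow\mathbb P(W(R)\ge0).$$
Since $\mu<0$, the limit is less than $\varepsilon$ for large $R$. Take $C=R+1$.

**No stops at intermediate sizes.** From now on let $\mu>0$. We claim that for each $s\in(0,t_0)$ there is $C_s$ such that, for all $R\ge1$ and all large $N$,
$$\mathbb P\big(S_m\le0\text{ for some }m\in[RL,sN]\big)\le C_sR^{-3}.\tag{10}$$
Outside this event there is no stop in $[RL,sN]$.

By (1) and the positivity of $f$ on $(0,s]$, there is $c>0$ with $f(t)\ge2ct^{k-1}$ on $[0,s]$. Let $x\ge1$, and consider the block $xL\le m\le\min(2xL,sN)$. On this block, (1) gives
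$$Nf(m/N)\ge2cx^{k-1}\sqrt L\ge2cx^2\sqrt L.$$
For large $N$, the error term in (7) is at most $c\sqrt L$ in absolute value. Then $S_m\le0$ forces $|M_m|\ge cx^2\sqrt L$. By (8), the probability that this happens somewhere in the block is at most
$$\frac{3xL}{(1-s)^2c^2x^4L}=\frac{3}{(1-s)^2c^2}\,x^{-3}.$$
Summing over $x=R,2R,4R,\dots$ proves (10).

**Part (ii)(a).** By (10) with $s=\delta$,
$$\limsup_{N\to\infty}\mathbb P\big(A(\delta N)\ne A(RL)\big)\le C_\delta R^{-3}.$$
By Lemma 4, $A(RL)/\sqrt L\xrightarrow{d}-\min_{t\le R}W(t)$. As $R\to\infty$, this limit increases to $-\inf_{t\ge0}W(t)$, which is finite because $W(t)\to\infty$ almost surely. Letting $N\to\infty$ and then $R\to\infty$ proves the claim.

**Part (ii)(b).** By definition, $X_N$ is the first stop greater than $\delta N$, or $N$ if there is none.

There are points $u\in(t^*,1)$ arbitrarily close to $t^*$ with $f(u)<0$. Since $f\ge0$ on $[0,\delta]$, (9) shows that $S_{uN}<\min_{i\le\delta N}S_i$ with high probability. By (5) there is then a stop in $(\delta N,uN]$. Hence
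$$\mathbb P\big(X_N\le(t^*+\eta)N\big)\to1\qquad\text{for every }\eta>0.\tag{11}$$

For $\delta<s<t_0$, (10) gives $\limsup_N\mathbb P(X_N\le sN)\le C_sR^{-3}$ for every $R\ge1$. So $X_N>sN$ with high probability. By hypothesis $t_0=t^*$, and the proof is complete. ∎

## 5. Two complements

### Zeros of $f$ before $t^*$

Let $\zeta$ be the set of zeros of $f$ in $(0,t^*)$. It is finite, because $f$ is analytic on $(-1,1)$ and not identically zero, and $t^*<1$. The next result covers the cases left out of Theorem 1(ii)(b). The limit has the form found by Darling and Norris [5, Theorem 2.2] for linearly many patches.

**Theorem 5.** *If $\mu>0$ and $0<\delta<t_0$, then*
$$X_N/N\xrightarrow{d}\min\Big(\big\{z\in\zeta:B\big(\tfrac z{1-z}\big)<0\big\}\cup\{t^*\}\Big).$$

*Proof.* Put $G_z=M_{zN}/\sqrt N$. Its variance tends to $\int_0^z(1-t)^{-2}\,dt=z/(1-z)$. The summands of $M$ up to time $t^*N$ are independent with uniformly bounded third absolute moments. So Lyapunov's central limit theorem, applied to the increments, gives
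$$(G_z)_{z\in\zeta}\xrightarrow{d}\big(B(z/(1-z))\big)_{z\in\zeta}.$$
Therefore $Y_N=\min(\{z\in\zeta:G_z<0\}\cup\{t^*\})$ has the stated limit. It suffices to show that $X_N/N-Y_N\xrightarrow{p}0$.

Take $\eta>0$ so small that the windows $[z-\eta,z+\eta]$, for $z\in\zeta\cup\{t^*\}$, are disjoint and lie in $(\delta,1)$. With probability at least $1-O(\eta^{1/4})-o(1)$, all of the following hold.

1. $X_N\le(t^*+\eta)N$, and $S_m>0$ whenever $m/N\in[\delta,t^*]$ lies in no window. This follows from (11) and (9).
2. $H_{\delta N}\le\eta^{1/4}\sqrt N$. Indeed, $H_{\delta N}=O_p(\sqrt L)$ by (10) and Lemma 4.
3. For each $z\in\zeta$, we have $|G_z|>2\eta^{1/4}$, and $|M_m/\sqrt N-G_z|\le\eta^{1/4}$ whenever $m/N$ is in the window of $z$. This follows from the normal limit and Kolmogorov's inequality.

Assume these, and let $z\in\zeta$. If $G_z>0$, then (7) gives $S_m>0$ throughout the window of $z$, since $f\ge0$ there. So that window contains no stop. If $G_z<0$, then (7) gives
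$$S_{zN}\le-2\eta^{1/4}\sqrt N+O(1)<-H_{\delta N},$$
so $X_N\le zN$ by (5). Together with item 1, this shows that $|X_N/N-Y_N|\le\eta$. Let $\eta\to0$. ∎

If $\zeta\ne\emptyset$, the limit equals $t_0<t^*$ with probability $1/2$. So the condition in Theorem 1(ii)(b) is necessary.

This case does occur. The function
$$h(t)=t+\tfrac35t^2+\log(1-t)=\tfrac1{10}t^2-\tfrac13t^3-\tfrac14t^4-\cdots$$
is positive for small $t>0$ and negative at $1/3$. For a large integer $J$, the function $h(t)/t^J$ tends to $+\infty$ as $t\downarrow0$ and is smaller at $1/3$ than at $1/2$. So its minimum on $(0,1/2]$ is some $-c<0$, attained at a point $z<1/2$. Take $\beta'(t)=t+\frac35t^2+ct^J$. Then $k=3$, $\mu=1/5$, $f\ge0$ on $[0,1/2]$ and $f(z)=0$. Hence $z\in\zeta$.

### The breadth-first walk

Our proof did not use Goldschmidt's diffusion limit for the breadth-first walk [6, Theorem 3.1], but that result also follows from the queue. Let $c_i$ be the number of arrivals during the service of $v_i$. The breadth-first walk is $Z_i=\sum_{l=1}^i(c_l-1)$.

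In [6], roots are chosen and siblings are ordered by vertex label. This does not affect the law of $Z$. Under either convention no set is inspected twice, so given the past, $c_i$ is binomial with success probability $1-e^{-(b_i-b_{i-1})}$. The number of trials is the number of outside vertices, which is the same function of $c_1,\dots,c_{i-1}$ in both cases.

**Theorem 6.** *For any value of $\mu$ and any fixed $R$, we have $\max_{i\le RL}|Z_i-S_i|=o_p(\sqrt L)$. Hence $(Z_{Lt}/\sqrt L)_{t\ge0}\xrightarrow{d}W$.*

*Proof.* Since $Z_0-S_0=E_0$, we may take $i\ge1$. The service of $v_i$ ends at time $d_i=b_i+H_{i-1}/N$. Let $i+q_i$ be the number of arrivals by then. Of these, $A(i-1)$ came from patches, so $Z_i=q_i-A(i-1)$. By Lemma 4, it suffices to show that, uniformly in $1\le i\le RL$,
$$q_i=S_i+H_{i-1}+o_p(\sqrt L).\tag{12}$$

Fix $K$. Uniformly in $1\le i\le RL$ and $0\le l\le K\sqrt L$, (3) gives
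$$N(\tau_{i+l}-\tau_{i+1})=(l-1)\big(1+O(L/N)\big)-(M_{i+l-1}-M_i)=l+o_p(\sqrt L).$$
The last step holds because $M_{Lt}/\sqrt L$ converges to a continuous process and $l=o(L)$. Therefore
$$N(\tau_{i+l}-d_i)=l-(S_i+H_{i-1})+o_p(\sqrt L).\tag{13}$$
The left side of (13) is nonpositive exactly when $l\le q_i$.

By Lemma 4, the event $\max_{1\le i\le RL}|S_i+H_{i-1}|\le(K-1)\sqrt L$ has probability as close to 1 as we wish when $K$ and $N$ are large. On this event, taking $l=\lfloor K\sqrt L\rfloor$ in (13) shows that $q_i+1\le K\sqrt L$ for all $i\le RL$, except with probability $o(1)$. Taking $l=q_i$ and $l=q_i+1$ in (13) then gives (12). ∎
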